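\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[Short proofs for geometric blocks and mixed sumsets]
{Short proofs of the Hosle--Ivanisvili theorems on geometric blocks
and mixed-alphabet sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hosle and Ivanisvili proved the sharp inequality
$|A+B|\ge(|A||B|)^{\log4/\log6}$ for $A\subset\{0,1\}^d$ and
$B\subset\{0,\dots,m\}^d$. They derived it from two theorems on geometric
blocks: an endpoint criterion and a formula for the fixed-head constant.
We give short, self-contained proofs of all three results at full strength.
The block inequality is a linear inequality in five values of $\log\sinh$.
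Interpolating four of these values gives the endpoint criterion.
Differentiating in the block length shows that only two lengths matter for
the fixed-head constant. A level-set decomposition then passes from
geometric blocks to arbitrary sequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorems}
Put $G_n(t)=1+t+\dots+t^n$. For integers $r,s\ge1$, call $p>0$
\emph{admissible for $(r,s)$} if
\begin{equation}\label{eq:block}
  G_{r+s}(t^p)\ge G_r(t)^pG_s(t)^p\qquad(0\le t\le1),
\end{equation}
and call $0$ admissible too. Let $p_{r,s}$ be the largest admissible
exponent, and put
\[
  a_{r,s}=\frac{\log(r+s+1)}{\log((r+1)(s+1))},\qquad
  b_{r,s}=\frac{r(r+2)+s(s+2)}{(r+s)(r+s+2)},\qquad
  c_{r,s}=\frac{s+1}{r+s+1}.
\]
We use these three formulas for real $s>0$ as well. For finitely supported
$f,g:\Z^d\to[0,\infty)$, write $(f\star g)(z)=\max_{x+y=z}f(x)g(y)$ and
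$\|f\|_p=(\sum_x f(x)^p)^{1/p}$.

The following are the main results of Hosle and Ivanisvili \cite{HI}.

\begin{theorem}[Endpoint criterion {\cite[Theorem 1.1]{HI}}]\label{thm:end}
For all integers $r,s\ge1$, one has $p_{r,s}=a_{r,s}$ if and only if
$a_{r,s}\ge b_{r,s}$.
\end{theorem}

\begin{theorem}[Fixed-head constant {\cite[Theorem 1.2]{HI}}]\label{thm:head}
Fix an integer $r\ge1$. There is a unique real $\sigma>r$ with
\[
  (\sigma+1)\log((r+1)(\sigma+1))=(r+\sigma+1)\log(r+\sigma+1).
\]
The minimum of $a_{r,s}$ over real $s\ge r$ is $c_{r,\sigma}$. With
$k=\lfloor\sigma\rfloor$ and $s$ ranging over integers,
\[
  \inf_{s\ge1}p_{r,s}=\min_{s\ge r}a_{r,s}=\min\{a_{r,k},a_{r,k+1}\}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5, Corollary 1.7, Proposition 7.3]{HI}}]
\label{thm:sum}
Let $m,d\ge1$ and $p_0=\log4/\log6$. If $f,g\ge0$ are supported on
$\{0,1\}^d$ and $\{0,\dots,m\}^d$ respectively, then
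\[
  \|f\star g\|_{p_0}\ge\|f\|_1\|g\|_1 .
\]
In particular, $|A+B|\ge(|A||B|)^{p_0}$ for $A\subset\{0,1\}^d$ and
$B\subset\{0,\dots,m\}^d$. For $m\ge2$ the exponent $p_0$ is best possible
in both inequalities. For $m=1$ the best exponent is $\log3/\log4$.
\end{theorem}

\subsection*{Previous work}
Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK} reduced sumset
bounds in $\{0,\dots,m\}^d$ to one-dimensional max-convolution inequalities.
They suggested that $a_{m,m}$ is the sharp exponent when both sets lie in
this cube. The case $m=1$ is due to Woodall and to Hajela and Seymour (see
\cite{GR} for the history), and the case $m=2$ to Becker, Ivanisvili,
Krachun and Madrid \cite{BIKM}. Hosle \cite{H} used the comparison theorem
for Stolarsky means to prove \eqref{eq:block} for $p=a_{m,m}$ and
$r,s\le m$. He deduced the max-convolution inequality with that exponent
when one sequence has two terms.

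After \cite{HI} appeared, Gon\c{c}alves and Radchenko \cite{GR} settled the
question of \cite{BDFKK} for all $m$ by means of mixed volumes. They also
treat unequal alphabets, with unequal exponents. In the setting of
Theorem~\ref{thm:sum} with $m\ge2$, their exponent on $|A|$ is
$\log_2(m+2)/(m+1)\le2/3<p_0$, so their bound does not contain
Theorem~\ref{thm:sum}. The only earlier proofs of
Theorems~\ref{thm:end}--\ref{thm:sum} that I know are those in \cite{HI}.

\subsection*{What is new}
The contribution of this note is a simpler proof of each theorem.

\begin{enumerate}
\item In \cite{HI}, Theorem~\ref{thm:end} is proved by integrating against a
signed density, locating its sign changes, and matching them with those of
an interpolation error through a determinantal sign rule and Wronskians.
We write the inequality in terms of five values of one function and
interpolate four of them. Only one value of the error survives, and Rolle's
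theorem gives its sign. There is no density or determinant, and the order of
the four nodes is irrelevant.

\item The proof of Theorem~\ref{thm:head} in \cite{HI} treats four ranges of
$s$, and uses Hosle's theorem and a transfer lemma. We show by one
differentiation that the worst real value of $s$ does not depend on $t$.
Only the two neighbouring integers need to be checked, so Stolarsky means
are not needed.

\item The proof of Theorem~\ref{thm:sum} in \cite{HI} uses a rearrangement
principle, an extreme-point analysis of ties, a majorization lemma and
Karamata's inequality. We replace all four by one exact decomposition into
geometric blocks, followed by Minkowski's inequality.
\end{enumerate}

Some ingredients are inherited from \cite{HI}: the idea of interpolating
(applied there to the derivative, with $1,x,1/x$), the threshold $c_{r,s}$,
the Taylor expansion for necessity in Theorem~\ref{thm:end}, and the
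calculus that locates $\sigma$. Formula \eqref{eq:K} below does the work of
their two Wronskian inequalities. The induction on dimension is standard
\cite{BDFKK,BIKM}. Level sets are familiar from the one-dimensional
Pr\'ekopa--Leindler inequality, and exponential weights were applied to
two-point functions in \cite{GMRSZ}. We do not revisit the value of
$\lim_s p_{1,s}$ \cite[Proposition 1.4]{HI}, on which none of the three
theorems depends.

Beyond elementary calculus, we use three textbook facts. First, $\|f\|_p$ is
nonincreasing in $p>0$. Second, $\|f+g\|_p\ge\|f\|_p+\|g\|_p$ for $f,g\ge0$
and $0<p\le1$ (the reverse Minkowski inequality). Third, Euler's expansion
\[
  z\coth z=1+2z^2\sum_{n\ge1}\frac1{z^2+\pi^2n^2}\qquad(z>0).
\]

\section{A five-point formula}

Inequality \eqref{eq:block} says that
$\|(1,t,\dots,t^{r+s})\|_p\ge G_r(t)G_s(t)$. The left side is continuous and
nonincreasing in $p$, and $t=1$ forces $p\le a_{r,s}$. So the admissible
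exponents form a closed interval $[0,p_{r,s}]$, with
$p_{r,s}\le a_{r,s}<1$.

Fix $r$ and $0<p<1$. For real $s>0$, define a linear functional on functions
$\phi$ of $x>0$ by
\[
  \Lambda_s[\phi]=\phi\bigl(p(r+s+1)\bigr)-\phi(p)
     -p\bigl(\phi(r+1)+\phi(s+1)-2\phi(1)\bigr).
\]
Direct substitution gives $\Lambda_s[1]=\Lambda_s[x]=0$ and
\begin{equation}\label{eq:values}
\begin{aligned}
  \Lambda_s[\log x]&=(a_{r,s}-p)\log((r+1)(s+1)),\\
  \Lambda_s[x^2]&=(p-b_{r,s})\,p\,(r+s)(r+s+2).
\end{aligned}
\end{equation}
For $u>0$, put $t=e^{-2u}$ and $\psi_u(x)=\log\sinh(ux)$. Then
$\log(1-t^x)=\psi_u(x)-ux+\log2$. Since $G_n(t)=(1-t^{n+1})/(1-t)$, for
integer $s\ge1$ we get
\[
  \log\frac{G_{r+s}(t^p)}{G_r(t)^pG_s(t)^p}
  =\Lambda_s[\log(1-t^x)]=\Lambda_s[\psi_u].
\]
Both sides of \eqref{eq:block} are continuous at $t=0$ and $t=1$. Therefore
\begin{equation}\label{eq:crit}
  p\text{ is admissible for }(r,s)
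  \quad\Longleftrightarrow\quad
  \Lambda_s[\psi_u]\ge0\ \text{ for all }u>0.
\end{equation}

\section{The endpoint criterion}

\begin{lemma}\label{lem:interp}
Let $u>0$ and $0<x_1<x_2<x_3<x_4$. There is a function
\[
  P(x)=\alpha+\beta x+\gamma\log x+\delta x^2,\qquad\delta>0,
\]
that equals $\psi_u$ at $x_1,\dots,x_4$ and exceeds $\psi_u$ on $(0,x_1)$.
\end{lemma}

\begin{proof}
If a combination $P$ of $1,x,\log x,x^2$ has four zeros, then
$xP'=\gamma+\beta x+2\delta x^2$ has three, and so $P=0$. Hence the four
linear equations $P(x_i)=\psi_u(x_i)$ have a unique solution. For this $P$,
put
\[
  H(x)=x\,(\psi_u-P)'(x)=K(ux)-\gamma-\beta x-2\delta x^2,
  \qquad K(z)=z\coth z.
\]
By Euler's expansion,
\begin{equation}\label{eq:K}
  K''(z)=\frac{2(z\coth z-1)}{\sinh^2z}
  =\Bigl(\frac{2z}{\sinh z}\Bigr)^2\sum_{n\ge1}\frac1{z^2+\pi^2n^2}.
\end{equation}
Both factors are positive and strictly decreasing for $z>0$. Thus
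$H''(x)=u^2K''(ux)-4\delta$ is strictly decreasing.

Since $\psi_u-P$ vanishes at $x_1,\dots,x_4$, repeated use of Rolle's
theorem gives points $x_1<\xi_0<\xi_1<\xi_2$ with
$H(\xi_0)=H'(\xi_1)=H''(\xi_2)=0$. In particular
$4\delta=u^2K''(u\xi_2)>0$. Moreover $H''>0$ on $(0,\xi_2)$, hence $H'<0$ on
$(0,\xi_1)$, hence $H>0$ on $(0,\xi_0)$, and hence $\psi_u-P<0$ on
$(0,x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
We must decide whether $p=a_{r,s}$ is admissible. For this $p$, the
functional $\Lambda_s$ annihilates $1$, $x$ and $\log x$, and
$\Lambda_s[x^2]$ has the sign of $a_{r,s}-b_{r,s}$, by \eqref{eq:values}.

Suppose $a_{r,s}\ge b_{r,s}$, and let $u>0$. The points $1$, $r+1$, $s+1$
and $p(r+s+1)$ all exceed $p$. Apply Lemma~\ref{lem:interp} with these
points as nodes; if some coincide, add any larger points to make four. Then
$\psi_u-P$ vanishes at every point used by $\Lambda_s$ except $p$, so
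\[
  \Lambda_s[\psi_u]=\Lambda_s[P]+\Lambda_s[\psi_u-P]
  =\delta\,\Lambda_s[x^2]+\bigl(P(p)-\psi_u(p)\bigr)>0 .
\]
By \eqref{eq:crit}, $p$ is admissible.

Suppose $a_{r,s}<b_{r,s}$. As $u\to0$, we have
$\psi_u(x)=\log u+\log x+u^2x^2/6+O(u^4)$ for each $x$. So
$\Lambda_s[\psi_u]=u^2\Lambda_s[x^2]/6+O(u^4)$ is negative for small $u$,
and $p$ is not admissible.
\end{proof}

\section{Only two lengths matter}

\begin{lemma}\label{lem:two}
Let $k>r\ge1$ be integers and let $p=\min\{a_{r,k},a_{r,k+1}\}$. If
$c_{r,k}\le p\le c_{r,k+1}$, then $\min_{s\ge1}p_{r,s}=p$.
\end{lemma}

\begin{proof}
Since $p_{r,s}\le a_{r,s}$, it suffices to show that $p$ is admissible for
$(r,s)$ for every $s$. Put $N=r+k+1$, so that $N\le2k$ and $1-c_{r,k}=r/N$.
Then
\[
  1-b_{r,k}=\frac{2kr}{N^2-1}\ge\frac rN,\qquad
  1-b_{r,k+1}=\frac{(2k+2)r}{N(N+2)}\ge\frac rN .
\]
So $b_{r,s}\le c_{r,k}\le p\le a_{r,s}$ for $s=k$ and $s=k+1$. By
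Theorem~\ref{thm:end}, $p$ is admissible for these two values of $s$.

Now fix $p$ and $u$, and let $s$ vary over the positive reals. We have
\[
  \frac{\partial}{\partial s}\Lambda_s[\psi_u]
  =pu\Bigl(\coth\bigl(up(r+s+1)\bigr)-\coth\bigl(u(s+1)\bigr)\Bigr).
\]
Since $\coth$ decreases on $(0,\infty)$, this has the sign of $c_{r,s}-p$.
As $c_{r,s}$ increases with $s$, the function $s\mapsto\Lambda_s[\psi_u]$
decreases on $(0,k]$ and increases on $[k+1,\infty)$. It is nonnegative at
$k$ and $k+1$, hence at every positive integer. Apply \eqref{eq:crit}.
\end{proof}

This already gives the case needed for sumsets.

\begin{corollary}[{\cite[Corollary 1.3]{HI}}]\label{cor:p0}
One has $\min_{s\ge1}p_{1,s}=p_{1,2}=p_0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:two} with $r=1$ and $k=2$, noting that
$p_{1,2}\le a_{1,2}=p_0$. Its hypothesis holds because
\[
  c_{1,2}=\frac34<a_{1,2}=\frac{\log4}{\log6}<\frac{65}{84}
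  <a_{1,3}=\frac{\log5}{\log8}<\frac45=c_{1,3}.
\]
The three middle numbers are $0.77370\ldots$, $0.77380\ldots$ and
$0.77397\ldots$. In integers, the four inequalities read $6^3<4^4$,
$2^{103}<3^{65}$, $2^{65}<5^{28}$ and $5^5<8^4$.
\end{proof}

For general $r$, it remains to locate the minimum of $a_{r,s}$.

\begin{proof}[Proof of Theorem~\ref{thm:head}]
For real $s>0$, put $L(s)=\log((r+1)(s+1))$ and
\[
  \Phi(s)=(s+1)L(s)-(r+s+1)\log(r+s+1).
\]
The quantities
\[
  c_{r,s}-a_{r,s}=\frac{\Phi(s)}{(r+s+1)L(s)}
  \qquad\text{and}\qquad
  \frac{\partial a_{r,s}}{\partial s}=\frac{c_{r,s}-a_{r,s}}{(s+1)L(s)}
\]
both have the sign of $\Phi(s)$. The derivative
$\Phi'(s)=\log\frac{(r+1)(s+1)}{r+s+1}$ is positive and tends to
$\log(r+1)$, so $\Phi$ increases strictly to $+\infty$. With $n=r+1\ge2$,
\[
  e^{\Phi(r+1)}=n(n+1)\Bigl(\frac{n+1}{4n}\Bigr)^n
  \le n(n+1)\Bigl(\frac38\Bigr)^n\le\frac{27}{32}<1,
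\]
because $n(n+1)(3/8)^n$ decreases over the integers $n\ge2$. So $\Phi$ has a
unique zero $\sigma$, and $\sigma>r+1$.

It follows that $a_{r,s}$ decreases for $s<\sigma$, increases for
$s>\sigma$, and has minimum $a_{r,\sigma}=c_{r,\sigma}$. Its minimum over
integers $s\ge r$ is therefore $p=\min\{a_{r,k},a_{r,k+1}\}$, where
$k=\lfloor\sigma\rfloor>r$. Since $\Phi(k+1)>0$,
\[
  c_{r,k}\le c_{r,\sigma}=a_{r,\sigma}\le p\le a_{r,k+1}<c_{r,k+1},
\]
and Lemma~\ref{lem:two} completes the proof.
\end{proof}

\section{From blocks to sumsets}

\begin{lemma}\label{lem:slice}
Let $0<p<1$ be admissible for $(1,s)$ for all $1\le s\le m$. If $f,g\ge0$
are supported on $\{0,1\}^d$ and $\{0,\dots,m\}^d$ respectively, then
$\|f\star g\|_p\ge\|f\|_1\|g\|_1$.
\end{lemma}

\begin{proof}
Let $d=1$. If $f(0)f(1)=0$, the claim follows from $\|g\|_p\ge\|g\|_1$.
Otherwise, after reversing both sequences if necessary and scaling $f$, we
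may assume $f(0)=1$ and $f(1)=t\in(0,1]$.

For finite $S\subset\Z$, put $e_S(j)=t^j\one_S(j)$ and $S^+=S+\{0,1\}$.
Every nonempty interval $I\subset\{0,\dots,m\}$ satisfies
\begin{equation}\label{eq:interval}
  \|e_{I^+}\|_p\ge(1+t)\|e_I\|_1 .
\end{equation}
Indeed, after division by $t^{\min I}$, this is \eqref{eq:block} for
$(1,|I|-1)$ if $|I|\ge2$. If $|I|=1$, it is $\|(1,t)\|_p\ge1+t$.

Write $g(j)=t^jw(j)$, so that $(f\star g)(j)=t^j\max\{w(j),w(j-1)\}$. Let
$0=h_0<h_1<\dots<h_M$ be the values of $w$ on $\Z$, and let
$S_l=\{j:w(j)\ge h_l\}$. Then $\max\{w(j),w(j-1)\}\ge h_l$ exactly when
$j\in S_l^+$. Hence
\[
  g=\sum_{l=1}^M(h_l-h_{l-1})\,e_{S_l},\qquad
  f\star g=\sum_{l=1}^M(h_l-h_{l-1})\,e_{S_l^+}.
\]
Split each $S_l$ into its maximal intervals $I$. Any two of them are
separated by a missing integer, so the intervals $I^+$ partition $S_l^+$.
Thus there are weights $\lambda_I\ge0$, indexed by intervals
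$I\subset\{0,\dots,m\}$, with
\[
  g=\sum_I\lambda_Ie_I,\qquad f\star g=\sum_I\lambda_Ie_{I^+}.
\]
The reverse Minkowski inequality and \eqref{eq:interval} now give
\[
  \|f\star g\|_p\ge\sum_I\lambda_I\|e_{I^+}\|_p
  \ge(1+t)\sum_I\lambda_I\|e_I\|_1=\|f\|_1\|g\|_1 .
\]

For $d>1$, use induction. Put $f_i=f(\cdot,i)$ and $g_j=g(\cdot,j)$. Then
$(f\star g)(\cdot,n)\ge f_i\star g_j$ whenever $i+j=n$. By the cases of
dimension $d-1$ and $1$,
\[
  \|f\star g\|_p^p
  \ge\sum_n\max_{i+j=n}\|f_i\star g_j\|_p^p
  \ge\sum_n\max_{i+j=n}\bigl(\|f_i\|_1\|g_j\|_1\bigr)^p
  \ge\bigl(\|f\|_1\|g\|_1\bigr)^p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Corollary~\ref{cor:p0} and Lemma~\ref{lem:slice} give the functional
inequality. The sumset inequality follows because
$\one_A\star\one_B=\one_{A+B}$.

For $m\ge2$, the sets $A=\{0,1\}^d$ and $B=\{0,1,2\}^d$ have $|A+B|=4^d$ and
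$|A||B|=6^d$. So neither inequality holds with an exponent larger than
$p_0$.

For $m=1$, we have $a_{1,1}=\log3/\log4>3/4=b_{1,1}$, since $3^4>4^3$.
Theorem~\ref{thm:end} and Lemma~\ref{lem:slice} give both inequalities with
exponent $\log3/\log4$, and $A=B=\{0,1\}^d$ shows that it is best possible.
\end{proof}

\end{document}
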